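\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dvh}{\operatorname{div}_H}
\DeclareMathOperator{\Ent}{Ent}

\title[Mean field games on sub-Riemannian manifolds]{On classical solutions of first order Mean Field Games on sub-Riemannian manifolds of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first order mean field game system with logarithmic coupling has a unique smooth solution with positive density on every compact sub-Riemannian manifold of step two. The result holds for the planning problem and for problems with a terminal cost, with no smallness condition on the data or the time horizon. In particular, entropy-penalised optimal transport between smooth positive densities is smooth. No equiregularity, symmetry or curvature condition is assumed.
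\end{abstract}

\maketitle

\section{Introduction}

P.-L. Lions \cite{Lions} discovered that a deterministic mean field game with a local coupling is a quasilinear elliptic equation in space and time, and that it has classical solutions when the coupling is logarithmic. His method, and its later developments, require that the players can move in all directions. Here we establish classical solvability when they are subject to nonholonomic constraints.

Let $M$ be a compact connected smooth manifold without boundary, with a smooth positive measure $\mu$. Let $X_1,\dots,X_k$ be smooth vector fields satisfying H\"ormander's condition of step two,
\begin{equation}\label{eq:step2}
\operatorname{span}\{X_i(x),\,[X_i,X_j](x): 1\le i,j\le k\}=T_xM\qquad\text{for all }x\in M .
\end{equation}
We write $\X u=(X_1u,\dots,X_ku)$ and $\dvh F=\operatorname{div}_\mu(\sum_iF_iX_i)$. Given $T,\eps>0$, a potential $V\in C^\infty(M)$ and a smooth positive probability density $m_0$, we consider on $Q=[0,T]\times M$ the system
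\begin{equation}\label{eq:mfg}
\begin{cases}
-\del_tu+\frac12|\X u|^2=\eps\log m+V,\\
\del_tm-\dvh(m\,\X u)=0,\\
m(0,\cdot)=m_0,
\end{cases}
\end{equation}
together with one of the following terminal conditions:
\begin{enumerate}
\item[(T1)] $m(T,\cdot)=m_1$, where $m_1$ is a smooth positive probability density;
\item[(T2)] $u(T,\cdot)=g$, where $g\in C^\infty(M)$;
\item[(T3)] $u(T,x)=g(x,m(T,x))$, where $g\in C^\infty(M\times(0,\infty))$, $\del_mg>0$, and $g(x,\cdot)$ maps $(0,\infty)$ onto $\R$ for every $x$.
\end{enumerate}

The case (T1) is the planning problem. It is the optimality system for the minimisation of
\begin{equation}\label{eq:J}
J(\rho,v)=\int_Q\Big(\frac12|v|^2+\eps\log\rho+V\Big)\rho\,d\mu\,dt
\end{equation}
among Borel pairs $\rho:Q\to[0,\infty)$, $v:Q\to\R^k$ such that $\rho(1+|v|^2)\in L^1(Q)$ and
\begin{equation}\label{eq:ce}
\int_Q(\del_t\varphi+v\cdot\X\varphi)\,\rho\,d\mu\,dt=\int_M\big(m_1\varphi(T)-m_0\varphi(0)\big)\,d\mu
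\qquad\text{for all }\varphi\in C^\infty(Q).
\end{equation}
For $\eps=0$ and $V=0$, this is the dynamical formulation of sub-Riemannian optimal transport, see \cite{KL,FR}.

Condition \eqref{eq:step2} allows the vector fields to be linearly dependent and their span to have varying dimension. It covers all compact contact sub-Riemannian manifolds, the compact quotients of the Heisenberg groups and of other Carnot groups of step two, and Grushin structures such as $\del_x,\ (\sin x)\del_y$ on the torus. Abnormal minimisers are not excluded.

In the Euclidean setting, the theory of classical solutions was developed from the lectures of Lions by Mu\~noz \cite{Mun} and Porretta \cite{Por}, for more general couplings and uniformly convex Hamiltonians. The stationary logarithmic problem had been solved by Evans \cite{Ev}. The result closest to ours is that of Bocchi--Porretta \cite{BP}, who treated \eqref{eq:J} on compact Riemannian manifolds. Their estimates depend on a lower bound for the Ricci curvature. No such bound survives the passage to a sub-Riemannian limit, already for the Heisenberg group \cite{Jui}.

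For non-coercive Hamiltonians, the first order theory has been concerned with weak solutions. They were constructed for Grushin and Heisenberg dynamics with nonlocal regularising couplings in \cite{MMMT,MMT}, and for control of the acceleration with local couplings in \cite{GM}. To our knowledge, classical solvability of \eqref{eq:mfg} for general data was not known for any structure that is not Riemannian. It does not follow from the regularity theory of quasilinear sub-elliptic equations \cite{Cap,Zhong,CM} either. Those results are interior estimates for equations of $p$-Laplacian type, whereas the elimination of $m$ from \eqref{eq:mfg} gives an equation with exponential growth, unbounded ellipticity ratio and a nonlinear boundary condition.

Our main result is the following.

\begin{Thm}\label{thm:main}
Assume \eqref{eq:step2}. Then the system \eqref{eq:mfg}, with any one of the conditions \textup{(T1), (T2), (T3)}, has a solution $u,m\in C^\infty(Q)$ with $m>0$ on $Q$. It is the only solution with $u\in C^1(Q)$ and $0<m\in C(Q)$, the continuity equation being understood in the sense of distributions, except that a constant may be added to $u$ in the case \textup{(T1)}.
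\end{Thm}

Smoothness here refers to all directions, not only the horizontal ones, and holds up to $t=0$ and $t=T$.

\begin{Cor}\label{cor:ot}
Assume \eqref{eq:step2} and let $m_0,m_1$ be smooth positive probability densities. Then \eqref{eq:J} has a unique minimiser under the constraint \eqref{eq:ce}. It is given by $\rho=m$, $v=-\X u$, where $(u,m)$ solves \eqref{eq:mfg}, \textup{(T1)}. In particular, it is smooth and its density is positive.
\end{Cor}

The heart of the proof is a pair of inequalities between the supremum $A$ of the horizontal gradient of $u$ and the supremum $R$ of its full spatial gradient. For large $A$ and every $\eta\in(0,1)$, we show that
\begin{equation}\label{eq:pair}
A^3\le CR\qquad\text{and}\qquad R\le C\eta A^3+C_\eta A^2 .
\end{equation}
The first is obtained by the Bernstein argument of Lions, in the form given in \cite{Mun,Por}. The second is where \eqref{eq:step2} enters. The plan of bounding the vertical derivatives by the horizontal ones, and inserting this into the horizontal estimate, is that of Zhong \cite{Zhong}. The combination of horizontal and vertical Bochner formulas goes back to Cao--Yau \cite{CY} and Baudoin--Garofalo \cite{BG}. In our problem, however, this combination only yields $R\le CA^3$, which is useless in \eqref{eq:pair}. The obstruction is a term caused by the rotation of the players' velocities, whose frequency can be of order $R$. We cancel all but an arbitrarily small fraction of this term by a corrector, in the spirit of the method of averaging. The corrector is built from a regularised inverse of the matrix $([X_i,X_j]u)$, so that nothing has to be assumed on the rank of this matrix.

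Section \ref{sec:prelim} sets up a Riemannian approximation and bounds its solutions. The inequalities \eqref{eq:pair} are proved in Section \ref{sec:grad}. In Section \ref{sec:high} we estimate derivatives of all orders and prove Theorem \ref{thm:main} and Corollary \ref{cor:ot}.

We note that the gradient estimate uses both the step and the logarithmic form of the coupling. We make no claim about higher step or about other couplings.

\section{Preliminaries}\label{sec:prelim}

Repeated indices are summed. Integrals over $M$ and $Q$ are taken with respect to $d\mu$ and $d\mu\,dt$. Sobolev and H\"older norms refer to a fixed Riemannian metric.

\subsection{The approximate problems}\label{subsec:approx}
By adding a multiple of $T-t$ to $u$ and a constant to $V$, we may assume that $\tilde\mu=e^{-V/\eps}\mu$ is a probability measure. The substitution
\[
u(t,x)=\sqrt\eps\,\tilde u(\sqrt\eps\,t,x),\qquad m(t,x)=e^{-V(x)/\eps}\,\tilde m(\sqrt\eps\,t,x)
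\]
turns \eqref{eq:mfg} into the same system for $\tilde\mu$, with $\eps=1$ and $V=0$. It preserves the type of the terminal condition. Hence, in the proof of Theorem \ref{thm:main} we assume
\[
\eps=1,\qquad V=0,\qquad \mu(M)=1 .
\]

Let $Z_1,\dots,Z_N$ be the list of the fields $X_1,\dots,X_k$, followed by the commutators $[X_i,X_j]$ with $i<j\le k$. For $\delta\in(0,1]$, we enlarge the horizontal system by setting
\[
X_i=\delta Z_i\qquad\text{for }k<i\le N .
\]
Until we let $\delta\to0$ in Subsection \ref{subsec:proof}, the symbols $\X$, $\dvh$ and $\Delta=\dvh\X$ refer to $X_1,\dots,X_N$. We write $\X\X u=(X_iX_ju)_{i,j}$. By \eqref{eq:step2}, every smooth vector field is a combination of the $Z_l$ with smooth coefficients. For an iterated commutator of the $X_i$ and $Z_l$, these coefficients can be chosen bounded in every $C^s$ norm, uniformly in $\delta$.

We also deform the data with a parameter $\tau\in[0,1]$. We replace $m_0$ by $1-\tau+\tau m_0$ and, in the case (T2), $g$ by $\tau g$, without changing the notation. In the other two cases we impose $m(T,x)=\gamma(x,u(T,x))$, where
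\[
\gamma(x,s)=1-\tau+\tau m_1(x)\ \text{ for (T1)},\qquad
\gamma(x,s)=(1-\tau)e^s+\tau\,g(x,\cdot)^{-1}(s)\ \text{ for (T3)}.
\]
In the case (T3), we have $\del_s\gamma>0$, and $\log\gamma\to\pm\infty$ as $s\to\pm\infty$, uniformly in $x$ and $\tau$. For $\tau=0$, all three problems are solved by $u=0$, $m=1$.

In all the a priori estimates, $(u,m)$ is a smooth solution on $Q$ of the problem with parameters $(\delta,\tau)$, normalised by $\int_Qu=0$ in the case (T1). Constants $C$ may depend on $M,\mu,T$, the original vector fields and the original data, \emph{but not on $\delta$, $\tau$ or the solution}. A further dependence is shown by a subscript.

We set
\[
\xi=\X u,\qquad H=\tfrac12|\xi|^2,\qquad P=\log m=H-u_t,\qquad D=\del_t-\xi_iX_i .
\]
The continuity equation then reads
\begin{equation}\label{eq:DP}
DP=\Delta u,
\end{equation}
or, equivalently,
\begin{equation}\label{eq:nondiv}
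\mathcal Au=0,\qquad\text{where}\quad
\mathcal A\varphi=\varphi_{tt}-2\xi_iX_i\varphi_t+\xi_i\xi_jX_iX_j\varphi+\Delta\varphi .
\end{equation}

\subsection{Sobolev and entropy inequalities}
H\"ormander's estimate \cite{Hor} states that, for some $s_0>0$, we have $\|f\|_{H^{s_0}(M)}\le C(\|\X f\|_{L^2}+\|f\|_{L^2})$. It needs only the first $k$ fields and is therefore uniform in $\delta$. By the Sobolev and Rellich theorems and the connectedness of $M$, there is $r>2$ such that
\begin{equation}\label{eq:sob}
\Big\|f-\int_Mf\Big\|_{L^r(M)}\le C\|\X f\|_{L^2(M)} .
\end{equation}
Applied to the derivatives of $f$, the same estimate gives $\|f\|_{H^{s+s_0}}\le C_s(\|\X f\|_{H^s}+\|f\|_{H^s})$ for every integer $s\ge0$. By interpolation, for every $\eta>0$,
\begin{equation}\label{eq:ehr}
\|f\|_{H^s(M)}\le\eta\|\X f\|_{H^s(M)}+C_{s,\eta}\|f\|_{L^2(M)} .
\end{equation}

For a smooth positive probability density $\rho$, let $\Ent(\rho)=\int_M\rho\log\rho\ge 0$ and $I(\rho)=\int_M|\X\rho|^2/\rho$. We need the following standard form of the logarithmic Sobolev inequality.

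\begin{Lem}\label{lem:lsi}
There is a constant $C_1$ such that $\Ent(\rho)\le C_1\log(1+I(\rho))$.
\end{Lem}

\begin{proof}
Let $f=\sqrt\rho$ and $I=I(\rho)=4\|\X f\|_{L^2}^2$. Since $0\le1-\int f\le\|f-\int f\|_{L^2}$, inequality \eqref{eq:sob} gives $\|f-1\|_{L^r}\le C\sqrt I$. If $I\le1$, we integrate
\[
f^2\log f^2-f^2+1\le C(|f-1|^2+|f-1|^r)
\]
to get $\Ent(\rho)\le CI\le C\log(1+I)$. If $I>1$, Jensen's inequality gives $\Ent(\rho)\le\frac2{r-2}\log\int f^r\le C\log(1+I)$.
\end{proof}

\subsection{Linear sub-elliptic equations}\label{subsec:linear}
On the closed manifold $\hat Q=(\R/4T\mathbb Z)\times M$, consider the system $Y=(Y_0,\dots,Y_N)=(\del_t,X_1,\dots,X_N)$, its control distance $d_\delta$ and the corresponding balls $B_\varrho$. We have $d_\delta\le d_0\le C\operatorname{dist}^{1/2}$, see \cite{NSW}. There is $\varrho_0\in(0,T)$ such that, for $\varrho\le\varrho_0$,
\begin{equation}\label{eq:PI}
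|B_{2\varrho}|\le C|B_\varrho|,\qquad
\int_{B_\varrho}|f-f_{B_\varrho}|^2\le C\varrho^2\int_{B_{C\varrho}}|Yf|^2 .
\end{equation}
Here $C$ and $\varrho_0$ do not depend on $\delta$. Indeed, by \cite{MM}, for a fixed number of fields of step two they are controlled in each chart by the $C^2$ norms of the fields and by a lower bound for the largest determinant formed from the fields and their first commutators. See also \cite{CCR}.

The De Giorgi--Nash--Moser theorem holds under \eqref{eq:PI}, with constants depending only on those of \eqref{eq:PI} and on the ellipticity, see \cite{BM,Stu}. Combined with the Caccioppoli and Poincar\'e inequalities, it takes the following form. We write
\[
e(f,\varrho)=\frac{\varrho^2}{|B_\varrho|}\int_{B_\varrho}|Yf|^2 .
\]

\begin{Thm}\label{thm:dgn}
Let $\ba$ be a measurable symmetric matrix with $\Lambda^{-1}\le\ba\le\Lambda$. There is $\alpha\in(0,1)$, depending on $\Lambda$ but not on $\delta$, with the following property. If $\varrho\le\varrho_0$ and $f\in W^{1,2}(B_\varrho)$ satisfies $\int\ba Yf\cdot Y\zeta=0$ for all $\zeta\in W_0^{1,2}(B_\varrho)$, then
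\[
e(f,\lambda\varrho)\le C_\Lambda\lambda^{2\alpha}e(f,\varrho)\qquad\text{for }0<\lambda\le1 .
\]
\end{Thm}

\subsection{Boundedness of solutions}
For a terminal cost, we use barriers as in \cite{Mun}. For the planning problem, we adapt the hypercontractivity computation of Bobkov--Gentil--Ledoux \cite{BGL}. It requires no pointwise bound for $m$.

\begin{Lem}\label{lem:C0}
We have $|u|\le C$ on $Q$. In the case \textup{(T2)}, we also have $|u_t(T,\cdot)|\le C$.
\end{Lem}

\begin{proof}
Let $h=g$ in the case (T2) and $h=0$ otherwise, and let $\phi(t)=K(t+t^2)$. At a maximum point of $f=u-h+\phi$, we have $\xi=\X h$. If the point is interior, then $0\ge\mathcal Af\ge2K-C$ by \eqref{eq:nondiv}. If it lies on $\{t=0\}$, then $0\ge f_t=H-\log m_0+K\ge K-C$. We fix $K$ so large that both are impossible. Then the maximum of $u-h+\phi$ is attained on $\{t=T\}$. The same argument applies to the minimum of $u-h-\phi$.

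In the case (T2), this gives $|u-g|\le\phi(T)-\phi(t)$, which proves both assertions.

In the case (T3), at the maximum point of $u+\phi$ we have $\xi=0$ and $u_t\ge-\phi'(T)$. So $\gamma(x,u)=e^{-u_t}\le C$ there. Hence $u\le C$ at this point, and then on all of $Q$. The lower bound is symmetric.

In the case (T1), we get $\min_Qu\ge\min_Mu(T,\cdot)-C$. The pair $(-u(T-t,x),\,m(T-t,x))$ solves the problem with the marginals exchanged, so also $\max_Qu\le\max_Mu(0,\cdot)+C$. It remains to prove
\begin{equation}\label{eq:osc}
\max_Mu(0,\cdot)\le\min_Mu(T,\cdot)+C .
\end{equation}
For $0<t<T$, put
\[
q(t)=\frac{(T/2-t)^3}{t(T-t)},\qquad
\mathcal F(t)=\frac1{q(t)}\log\int_Me^{q(t)u(t,\cdot)},\qquad
\rho=\frac{e^{qu}}{\int_Me^{qu}} .
\]
Since $\mu(M)=1$, the function $\mathcal F$ extends smoothly across $t=T/2$. Its limits at $0$ and $T$ are $\max u(0,\cdot)$ and $\min u(T,\cdot)$. As $\int_Mm(t,\cdot)=1$, we have $\int\rho\log m\le\Ent(\rho)$. Therefore, for $t\ne T/2$,
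\[
\mathcal F'=\frac{q'}{q^2}\Ent(\rho)+\int_M(H-\log m)\rho
\ge\frac1{q^2}\Big(\frac12I(\rho)-a\Ent(\rho)\Big),\qquad a=q^2+|q'| .
\]
We use Lemma \ref{lem:lsi} and minimise over $I(\rho)\ge0$, to get
\[
\mathcal F'\ge-C_1\frac a{q^2}\log^+(2C_1a).
\]
The right hand side vanishes near $T/2$, because $a(T/2)=0$. Away from $T/2$, the ratio $a/q^2$ is bounded and $a\le Ct^{-2}(T-t)^{-2}$. So the right hand side is integrable on $(0,T)$, and \eqref{eq:osc} follows.
\end{proof}

\section{Boundedness of the gradient}\label{sec:grad}

Let $w=(Z_1u,\dots,Z_Nu)$. Each $\xi_i$ equals $w_i$ or $\delta w_i$. By the choice of the fields $Z_l$,
\begin{equation}\label{eq:gain}
|\xi|\le|w|\le|\xi|+2|\X\X u| .
\end{equation}
We define the numbers
\[
A=\max\{1,\|\xi\|_{L^\infty(Q)}\},\qquad R=\max\{1,\|w\|_{L^\infty(Q)}\},
\]
so that $1\le A\le R$, and the functions
\[
p=\frac wR,\qquad S=\big(|Dp|^2+|\X p|^2\big)^{1/2},\qquad G=\big(|\X\X u|^2+|\X P|^2\big)^{1/2}.
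\]

\subsection{Bochner type inequalities}
Up to a sign, the linearisation of \eqref{eq:DP} is the operator
\[
L\varphi=D(D\varphi)+\Delta\varphi+\X P\cdot\X\varphi .
\]
It is elliptic since $\delta>0$, and $L\varphi\le0$ at an interior maximum of $\varphi$. It satisfies
\[
L(\varphi\psi)=\varphi L\psi+\psi L\varphi+2\Gamma(\varphi,\psi),\qquad
\Gamma(\varphi,\psi)=D\varphi\,D\psi+\X\varphi\cdot\X\psi .
\]

\begin{Lem}\label{lem:id}
For every smooth vector field $Z$ on $M$, we have
\begin{align}
D(Zu)&=-ZP+\xi_i[Z,X_i]u,\qquad DH=-\xi\cdot\X P,\label{eq:DZ}\\
Lu_t&=0,\qquad Lu=2\,\xi\cdot\X P,\qquad LH=G^2+\xi_j[\Delta,X_j]u,\label{eq:LH}\\
L(Zu)&=[Z,X_i]u\,\big(\xi_j[X_i,X_j]u-2X_iP\big)+E_Z,\label{eq:LZ}
\end{align}
where $E_Z=[\Delta,Z]u+2\xi_iD([Z,X_i]u)-\xi_i\xi_j[[Z,X_i],X_j]u$.
\end{Lem}

\begin{proof}
The first identity follows by applying $Z$ to $P=H-u_t$. For $Z=X_i$, it reads
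\begin{equation}\label{eq:Dxi}
D\xi_i=-X_iP+\xi_j[X_i,X_j]u .
\end{equation}
This gives the formula for $DH$, by skew-symmetry.

Since $P_t=-Du_t$, differentiation of \eqref{eq:DP} in $t$ gives $Lu_t=0$. Since $Du=-P-H$, we have $D(Du)=-\Delta u+\xi\cdot\X P$, which gives $Lu$. Next,
\[
LH=LP=D\Delta u+\Delta(H-u_t)+|\X P|^2=\Delta H-\xi_jX_j\Delta u+|\X P|^2,
\]
and $\Delta H=|\X\X u|^2+\xi_j\Delta X_ju$. This proves \eqref{eq:LH}.

Finally, applying $Z$ to \eqref{eq:DP}, we find
\[
D(ZP)=Z\Delta u+\big(X_iZu+[Z,X_i]u\big)X_iP+\xi_i[Z,X_i]P .
\]
We apply $D$ to the first identity of \eqref{eq:DZ} and insert this, to get
\[
L(Zu)=[\Delta,Z]u+[Z,X_i]u\,(D\xi_i-X_iP)+\xi_i\big(D([Z,X_i]u)-[Z,X_i]P\big).
\]
Now \eqref{eq:LZ} follows from \eqref{eq:Dxi} and from \eqref{eq:DZ} for the fields $[Z,X_i]$.
\end{proof}

We expand the commutators in terms of the fields $Z_l$. This produces a skew-symmetric matrix $\Omega(x,y)$, linear in $y\in\R^N$, and a vector $b(x,y)$, quadratic in $y$, such that
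\[
[X_i,X_j]u=R\,\Omega_{ij}(x,p),\qquad w_l\,[Z_l,X_i]u=R^2\,b_i(x,p).
\]
Their coefficients are smooth, with bounds independent of $\delta$. When no argument is shown, $\Omega$ and $b$ are evaluated at $(x,p)$, so that $|\Omega|+|b|\le C$.

Let $\Sigma$ be the set $\{t=0\}$ in the case (T2), and $\{t=0\}\cup\{t=T\}$ in the other cases. Note that
\begin{equation}\label{eq:dirichlet}
|w|\le C\qquad\text{on }\del Q\setminus\Sigma .
\end{equation}

\begin{Lem}\label{lem:bochner}
The following inequalities hold on $Q$:
\begin{align}
LH&\ge G^2-CAR(S+1),\label{eq:B1}\\
L\big(\tfrac12|p|^2\big)&\ge\tfrac34S^2+R\,b\cdot\Omega\xi-C(G+A^2),\label{eq:B2}\\
|R^{-1}L\xi-R\,\Omega^2\xi|&\le C(G+AS+A^2),\label{eq:B3}\\
|Lp|&\le C(G+AS+AR),\qquad |D\xi|+|\X\xi|\le C(G+AR),\label{eq:B4}\\
-C&\le u_t\le\tfrac12A^2+C.\label{eq:ut}
\end{align}
Moreover,
\begin{equation}\label{eq:bdry}
|Dp|\le CA\quad\text{and}\quad|DH|\le CA^2\qquad\text{on }\Sigma .
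\end{equation}
\end{Lem}

\begin{proof}
Let $Z$ be one of the $Z_l$ or $X_j$. The operator $\Delta$ differs from $\sum X_i^2$ by a vector field, and $[X_i^2,Z]=2X_i[X_i,Z]+[[X_i,Z],X_i]$. Hence
\[
|[\Delta,Z]u|\le C(|\X w|+|w|)\le CR(S+1),
\]
which gives \eqref{eq:B1}. We also have $|D([Z,X_i]u)|\le CR(S+A)$, so that $|E_Z|\le CR(AS+A^2)$. Now \eqref{eq:B3} and \eqref{eq:B4} follow from \eqref{eq:LZ} and \eqref{eq:Dxi}. Further,
\[
L\big(\tfrac12|p|^2\big)=S^2+p\cdot Lp\ge S^2+b\cdot(R\,\Omega\xi-2\X P)-C(AS+A^2),
\]
and Young's inequality gives \eqref{eq:B2}.

On $\Sigma$, the function $P$ equals $\log m_0$ or $\log\gamma(x,u)$. By Lemma \ref{lem:C0}, we have $|P|\le C$, $|\X P|\le CA$ and $|Z_lP|\le CR$ there. So \eqref{eq:bdry} follows from \eqref{eq:DZ}. The bounds \eqref{eq:ut} hold on $\Sigma$ because $u_t=H-P$, and on $\del Q\setminus\Sigma$ by Lemma \ref{lem:C0}. They extend to $Q$ by the maximum principle, since $Lu_t=0$.
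\end{proof}

\subsection{A reverse type inequality}
The term $R\,b\cdot\Omega\xi$ in \eqref{eq:B2} has no sign and is of order $AR$. We use \eqref{eq:B3} to reduce it to order $\eta AR$.

\begin{Lem}\label{lem:corr}
For every $\eta\in(0,1)$, there is a constant $K_\eta$ such that the following holds. If $R\ge K_\eta A$, there is $W\in C^\infty(Q)$ with
\begin{equation}\label{eq:W1}
\big|W-\tfrac12|p|^2\big|\le\tfrac1{16}\ \text{ on }Q,\qquad |DW|\le C_\eta A\ \text{ on }\Sigma,
\end{equation}
and
\begin{equation}\label{eq:W2}
LW\ge\tfrac12S^2-C\eta AR-C_\eta\big(G+A^2+G^2/R^2\big)\qquad\text{on }Q .
\end{equation}
\end{Lem}

\begin{proof}
Since $\Omega(x,y)$ is skew-symmetric, we have $\eta^2-\Omega(x,y)^2\ge\eta^2$ as symmetric matrices. Therefore the vector
\[
c(x,y)=-\Omega(x,y)\big(\eta^2-\Omega(x,y)^2\big)^{-1}b(x,y)
\]
is smooth, and its $C^2$ norm on $M\times\{|y|\le1\}$ is at most $C_\eta$. We write $c=c(x,p)$. Then $b+\Omega^Tc=\eta^2(\eta^2-\Omega^2)^{-1}b$. As $\eta^2s/(\eta^2+s^2)\le\eta/2$ for all $s\ge0$, the spectral theorem gives
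\begin{equation}\label{eq:cancel}
|b\cdot\Omega\xi+c\cdot\Omega^2\xi|=|(b+\Omega^Tc)\cdot\Omega\xi|\le\tfrac\eta2|b||\xi|\le C\eta A .
\end{equation}
We define
\[
W=\tfrac12|p|^2+R^{-1}c\cdot\xi .
\]
The last term is at most $C_\eta A/R$ in absolute value, which gives the first part of \eqref{eq:W1} if $K_\eta$ is large. On $\Sigma$, by \eqref{eq:bdry}, we have $|Dp|\le CA$, hence $|D\xi|\le CAR$ and $|Dc|\le C_\eta A$. This gives the second part.

For a function $f$ of $x$ alone, \eqref{eq:B4} gives $|Lf|\le C\|f\|_{C^2}(G+AR)$. So the chain rule and \eqref{eq:B4} yield
\[
|Dc|+|\X c|\le C_\eta(S+A),\qquad |Lc|\le C_\eta(G+AR+AS+S^2).
\]
Since $A\le R$, it follows that
\begin{align*}
R^{-1}\big|2\Gamma(c_i,\xi_i)+\xi\cdot Lc\big|
&\le C_\eta(S+A)\Big(\frac GR+A\Big)+C_\eta\frac AR\,(G+AR+AS+S^2)\\
&\le C_\eta\Big(G+A^2+AS+\frac{SG}R+\frac ARS^2\Big).
\end{align*}
Now
\[
LW=L\big(\tfrac12|p|^2\big)+R^{-1}c\cdot L\xi+R^{-1}\big(2\Gamma(c_i,\xi_i)+\xi\cdot Lc\big).
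\]
Using \eqref{eq:B2}, \eqref{eq:B3} and \eqref{eq:cancel}, we obtain
\[
LW\ge\tfrac34S^2-C\eta AR-C_\eta\Big(G+A^2+AS+\frac{SG}R+\frac ARS^2\Big).
\]
We take $K_\eta$ so large that $C_\eta A/R\le1/8$. Then Young's inequality gives \eqref{eq:W2}.
\end{proof}

\begin{Prop}\label{prop:rev}
For every $\eta\in(0,1)$, we have $R\le C\eta A^3+C_\eta A^2$, where $C$ does not depend on $\eta$.
\end{Prop}

\begin{proof}
We may assume that $R/A$ exceeds any given constant depending on $\eta$, since otherwise there is nothing to prove. In particular, $\max_Q|p|=1$ and Lemma \ref{lem:corr} applies. Let
\[
\Phi=W+\theta\frac H{A^2}+\beta(t),\qquad \beta(t)=-\theta\big(e^{-\lambda t}+e^{-\lambda(T-t)}\big).
\]
The number $\theta\in(0,1/16)$ is fixed as follows. By \eqref{eq:B1} and Young's inequality, there is a constant $C_2$, independent of $\theta$ and $\eta$, such that
\begin{equation}\label{eq:theta}
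\frac\theta{A^2}LH\ge\theta\frac{G^2}{A^2}-\frac12S^2-1-C_2\theta^2\frac{R^2}{A^2}.
\end{equation}
We choose $\theta$, independently of $\eta$, with $C_2\theta\le1/256$.

Next, $\beta'(0)=-\beta'(T)\ge\theta\lambda/2$ if $\lambda T\ge1$. By \eqref{eq:bdry} and \eqref{eq:W1}, we can choose $\lambda=C_\eta A$ so that, on $\Sigma$, we have $D\Phi>0$ where $t=0$ and $D\Phi<0$ where $t=T$. With this choice, $L\beta=\beta''\ge-C_\eta A^2$.

Consider a maximum point of $\Phi$. There, by \eqref{eq:W1},
\[
\tfrac12|p|^2\ge\tfrac12-\tfrac18-\tfrac52\theta\ge\tfrac18,
\]
so that $|w|\ge R/2$. By \eqref{eq:dirichlet}, the point is not in $\del Q\setminus\Sigma$. It is not in $\Sigma$ either, because $\X\Phi=0$ and hence $\Phi_t=D\Phi$ at this point. So it is an interior point and $L\Phi\le0$. From \eqref{eq:W2} and \eqref{eq:theta}, we get
\[
\theta\frac{G^2}{A^2}\le C_2\theta^2\frac{R^2}{A^2}+C\eta AR+C_\eta\Big(G+A^2+\frac{G^2}{R^2}\Big).
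\]
The term $C_\eta G^2/R^2$ is at most $\theta G^2/(4A^2)$, as $R/A$ is large. The term $C_\eta G$ is at most $\theta G^2/(4A^2)+C_\eta^2A^2/\theta$. Thus
\[
\theta\frac{G^2}{2A^2}\le\frac{\theta}{256}\frac{R^2}{A^2}+C\eta AR+C_\eta A^2 .
\]
On the other hand, \eqref{eq:gain} gives $G\ge\frac12(R/2-A)\ge R/8$. The left hand side is therefore at least $\theta R^2/(128A^2)$. We conclude that $R^2\le C\eta A^3R+C_\eta A^4$, which implies the assertion.
\end{proof}

\subsection{The horizontal estimate}
We now add a convex function of $u$ to the Bernstein function, following Lions. As in \cite{Mun}, the bound \eqref{eq:ut} ensures that $|Du|$ is large wherever $H$ is close to its maximum.

\begin{Prop}\label{prop:hor}
We have $A^3\le CR$.
\end{Prop}

\begin{proof}
Since $R\ge1$, we may assume that $A$ is large. By Lemma \ref{lem:C0}, we can add to $u$ an affine function of $t$ with bounded coefficients, to obtain a function $v$ such that
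\[
v(0,\cdot)\le-1,\qquad v(T,\cdot)\ge1,\qquad|v|\le C_3 .
\]
Let
\[
\Psi=\frac H{A^2}+\frac18|p|^2+\frac\kappa2v^2,\qquad\kappa=\frac1{400\,C_3^2}.
\]
The sum of the last two terms lies in $[0,3/16]$. So, at a maximum point of $\Psi$, we have $H\ge5A^2/16$. By \eqref{eq:ut}, at this point
\begin{equation}\label{eq:Dv}
Dv\le u_t-2H+C\le-\tfrac18A^2+C\le-\tfrac1{10}A^2 .
\end{equation}
By \eqref{eq:dirichlet}, the point is not in $\del Q\setminus\Sigma$. If it were in $\Sigma$, then \eqref{eq:bdry} and \eqref{eq:Dv} would give $\Psi_t=D\Psi\ge\kappa A^2/10-CA>0$ for $t=0$, and likewise $\Psi_t<0$ for $t=T$. Hence it is an interior point.

We have $L(v^2/2)\ge(Dv)^2+2v\,\xi\cdot\X P$ by \eqref{eq:LH}. Together with \eqref{eq:B1}, \eqref{eq:B2} and \eqref{eq:Dv}, this gives
\[
0\ge L\Psi\ge\frac{G^2}{A^2}+\frac3{16}S^2+\frac\kappa{100}A^4-2\kappa C_3AG-C\Big(\frac RA(S+1)+AR+G+A^2\Big).
\]
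By the choice of $\kappa$,
\[
2\kappa C_3AG\le\frac{G^2}{2A^2}+2\kappa^2C_3^2A^4=\frac{G^2}{2A^2}+\frac\kappa{200}A^4 .
\]
We absorb the terms $CG$ and $CRS/A$ by Young's inequality as well, and arrive at
\[
A^4\le C\Big(\frac{R^2}{A^2}+AR+A^2\Big).
\]
With $y=R/A^3$, this reads $1\le C(y^2+y+A^{-2})$. As $A$ is large, $y$ is bounded below by a positive constant.
\end{proof}

\begin{Cor}\label{cor:lip}
We have $|u_t|+|w|+|\log m|\le C$ on $Q$.
\end{Cor}

\begin{proof}
Propositions \ref{prop:rev} and \ref{prop:hor} give $A^3\le C\eta A^3+C_\eta A^2$. Taking $\eta$ small, we get $A\le C$, and then $R\le C$. The remaining bounds follow from \eqref{eq:ut} and $\log m=H-u_t$.
\end{proof}

\section{Higher regularity}\label{sec:high}

With $Y$ as in Subsection \ref{subsec:linear}, let
\[
z=Yu=(u_t,\xi),\qquad F(z)=\exp\Big(-z_0+\frac12\sum_{i\ge1}z_i^2\Big),\qquad\sigma=\nabla F(z)=m\,(-1,\xi).
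\]
The Hessian $\ba=\nabla^2F(z)$ is given by
\begin{equation}\label{eq:hess}
\ba y\cdot y=m\big((y_0-\xi\cdot y')^2+|y'|^2\big),\qquad y=(y_0,y')\in\R\times\R^N .
\end{equation}
By Corollary \ref{cor:lip}, we have $C^{-1}\le\ba\le C$. The continuity equation gives
\begin{equation}\label{eq:weak}
\int_Q\sigma\cdot Y\varphi=\int_M\big(m_0\varphi(0)-m(T)\varphi(T)\big).
\end{equation}

We call a test function \emph{admissible} if it vanishes on $\del Q\setminus\Sigma$. In the case (T2), let $\bar u=u-g$ and $\ell=m_0$. In the other cases, let $\bar u=u$ and $\ell=(1-t/T)m_0+(t/T)\gamma(x,u)$. For admissible $\varphi$, the right hand side of \eqref{eq:weak} equals $-\int_Q\del_t(\ell\varphi)$. Hence
\[
\int_Q\psi\cdot Y\varphi=\int_Qf\varphi,\qquad\text{where}\quad\psi=\sigma+(\ell,0,\dots,0),\quad f=-\del_t\ell .
\]
Both $\psi$ and $f$ are smooth functions of $(t,x,u,z)$, and $\del_z\psi=\ba$.

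Let $Z^I$ be a product of $|I|=s$ of the fields $Z_l$, and let $*$ denote the adjoint in $L^2(M)$. Taking $\varphi=(Z^I)^*\zeta$ with $\zeta$ smooth and admissible, we get
\begin{equation}\label{eq:diff}
\int_QZ^I\psi\cdot Y\zeta=\int_Qh_I\,\zeta,\qquad h_I=Z^If-[Y_i,(Z^I)^*]^*\psi_i .
\end{equation}
Here $[Y_i,(Z^I)^*]^*$ is a differential operator on $M$ of order at most $s$, with coefficients bounded uniformly in $\delta$.

\subsection{Continuity of the gradient}

\begin{Lem}\label{lem:holder}
There is $\alpha_1>0$, independent of $\delta$ and $\tau$, such that $\|z\|_{C^{\alpha_1}(Q)}\le C$.
\end{Lem}

\begin{proof}
The functions $\omega_l=Z_l\bar u$ are bounded and admissible, and $|Z_lz-Y\omega_l|\le C$. So \eqref{eq:diff} with $s=1$ is a diagonal system for $\omega=(\omega_1,\dots,\omega_N)$,
\begin{equation}\label{eq:system}
\int_Q(\ba Y\omega_l+k_l)\cdot Y\zeta=\int_Qh_l\,\zeta,\qquad|k_l|\le C,\quad|h_l|\le C(1+|Y\omega|).
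\end{equation}
Taking $\zeta=\omega_l$ and summing, we get $\int_Q|Y\omega|^2\le C$.

We reflect $\omega$ evenly across $\Sigma$ and oddly across $\del Q\setminus\Sigma$. This gives a Lipschitz function on $\hat Q$. It satisfies a system of the form \eqref{eq:system} on $\hat Q$ for all test functions, with the same bounds. Indeed, the reflections only change signs in the coefficients, and a test function on $\hat Q$, folded back to $Q$ with the same signs as $\omega$, is admissible.

Fix a ball $B_\varrho\subset\hat Q$ with $\varrho\le\varrho_0$. Let $\omega_l'\in\omega_l+W_0^{1,2}(B_\varrho)$ solve the homogeneous equation of Theorem \ref{thm:dgn}. Then $e(\omega',\varrho)\le Ce(\omega,\varrho)$. The ball lies in a time slab of width $2\varrho$, so $\|\zeta\|_{L^2}\le2\varrho\|\del_t\zeta\|_{L^2}$ for $\zeta\in W_0^{1,2}(B_\varrho)$. Testing with $\omega_l-\omega'_l$, we obtain
\[
e(\omega-\omega',\varrho)\le C\varrho^2\big(1+e(\omega,\varrho)\big).
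\]
Theorem \ref{thm:dgn} and the doubling property now give, for $0<\lambda<1$,
\[
e(\omega,\lambda\varrho)\le C\lambda^{2\alpha}e(\omega,\varrho)+C_\lambda\varrho^2\big(1+e(\omega,\varrho)\big).
\]
We fix $\lambda$, and then $\varrho_1\le\varrho_0$, so that $e(\omega,\lambda\varrho)\le\frac12\lambda^\alpha e(\omega,\varrho)+C\varrho^2$ for $\varrho\le\varrho_1$. Since $d_\delta\le C\operatorname{dist}^{1/2}$, we have $|B_{\varrho_1}|\ge1/C$ and so $e(\omega,\varrho_1)\le C$. Iteration yields $e(\omega,\varrho)\le C\varrho^\alpha$ for $\varrho\le\varrho_1$.

Next, $|Yz|\le C(1+|Y\omega|)$ on $Q$. This is clear for $Yz_i$ with $i\ge1$, and for $X_iz_0=\del_tz_i$. For $\del_tz_0$, it follows from \eqref{eq:nondiv}. So the even extension of $z$ to $\hat Q$ satisfies $e(z,\varrho)\le C\varrho^\alpha$ on all balls of radius $\varrho\le\varrho_1$. By \eqref{eq:PI} and Campanato's criterion, $z$ is uniformly H\"older continuous of exponent $\alpha/2$ for $d_\delta$. The lemma follows with $\alpha_1=\alpha/4$.
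\end{proof}

\subsection{Estimates of all orders}

\begin{Prop}\label{prop:all}
For every integer $s\ge1$, we have $\|u\|_{C^s(Q)}\le C_s$.
\end{Prop}

\begin{proof}
Fix $s\ge1$, let all constants depend on $s$, and write $\|\cdot\|_s$ for the norm of $H^s(Q)$. We call an expression \emph{negligible} if, for every $\eta>0$, its $L^2(Q)$ norm is at most $\eta\|z\|_s+C_\eta$. We shall show that all derivatives of $U=(u,z)$ of order at most $s$ are negligible. This gives $\|z\|_s+\|u\|_s\le C$, and the proposition then follows from the Sobolev embedding, since $s$ is arbitrary.

\smallskip
\noindent\emph{Step 1: Lower order terms.}
The derivatives of $z$ of order less than $s$ are negligible by interpolation. The derivatives of $u$ of order at most $s$ are negligible too: those containing $\del_t$ are lower order derivatives of $z_0$, and for the others we use \eqref{eq:ehr}. In particular, $\|U\|_s\le C(1+\|z\|_s)$.

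Let $\Theta$ be one of $\psi,\sigma,f$, and let $\mathcal D$ be a product of $s$ fields among $\del_t,Z_1,\dots,Z_N$. We claim that
\begin{equation}\label{eq:chain}
\mathcal D\Theta-\del_z\Theta\,\mathcal Dz\ \text{ and the derivatives of $\Theta$ of order less than $s$ are negligible.}
\end{equation}
Apart from a bounded multiple of $\mathcal Du$, the chain rule produces terms bounded by $C\prod_i|\nabla^{j_i}U|$, with $1\le j_i<s$ and $\sum j_i\le s$. By Young's inequality, it suffices to show that $|\nabla^jU|^{s/j}$ is negligible for $1\le j<s$.

By Lemma \ref{lem:C0}, Corollary \ref{cor:lip} and Lemma \ref{lem:holder}, the function $U$ lies in a fixed compact subset of $C(Q)$. So, given $\eta>0$, we can write $U=U'+U''$ with $\|U'\|_{C^s}\le C_\eta$ and $\|U''\|_{L^\infty}\le\eta$. The Gagliardo--Nirenberg inequality gives
\[
\big\||\nabla^jU''|^{s/j}\big\|_{L^2}\le C\|U''\|_{L^\infty}^{s/j-1}\|U''\|_s\le C\eta^{s/j-1}\big(\|z\|_s+C_\eta\big).
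\]
As $s/j>1$, this proves \eqref{eq:chain}. It also shows that $\|\Theta\|_s\le C(1+\|z\|_s)$.

\smallskip
\noindent\emph{Step 2: Spatial derivatives.}
Let $|I|=s$ and take $\zeta=Z^I\bar u$ in \eqref{eq:diff}. Then
\[
\int_Q\ba Z^Iz\cdot Z^Iz=\int_Qh_I\zeta+\int_QZ^Iz\cdot(\ba Z^Iz-Z^I\psi)+\int_QZ^I\psi\cdot(Z^Iz-Y\zeta).
\]
By Step 1, in each integral on the right the first factor has $L^2$ norm at most $C(1+\|z\|_s)$ and the second factor is negligible. For the last integral, we use that $[Z^I,Y_i]$ has order at most $s$. Thus
\[
\|Z^Iz\|_{L^2}^2\le C(1+\|z\|_s)(\eta\|z\|_s+C_\eta)
\]
for every $\eta>0$, and $Z^Iz$ is negligible.

\smallskip
\noindent\emph{Step 3: Time derivatives.}
We show by induction on $j$ that $\del_t^jZ^Iz$ is negligible whenever $j+|I|=s$. The case $j=0$ is Step 2. Let $j\ge1$. For $i\ge1$, the function
\[
\del_t^jZ^Iz_i=\del_t^{j-1}Z^IX_iz_0
\]
is negligible by the induction hypothesis. Next, we apply $\del_t^{j-1}Z^I$ to the equation $\del_t\sigma_0=-\dvh(\sigma_1,\dots,\sigma_N)$. By \eqref{eq:chain} and the induction hypothesis, $\sum_{i=0}^N\ba_{0i}\,\del_t^jZ^Iz_i$ is negligible. Since $\ba_{00}=m\ge1/C$, so is $\del_t^jZ^Iz_0$.
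\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Existence for $\delta>0$.}
Fix $\delta\in(0,1]$. The set of $\tau\in[0,1]$ for which the problem of Subsection \ref{subsec:approx} has a smooth solution contains $0$. It is closed by Proposition \ref{prop:all}. To see that it is open, fix $\alpha\in(0,1)$. For $u\in C^{2,\alpha}(Q)$ and $m=F(Yu)$, let
\[
\mathcal N(u,\tau)=\big(m_t-\dvh(m\X u),\ m(0)-m_0,\ m(T)-\gamma(\cdot,u(T))\big),
\]
an element of $C^\alpha(Q)\times C^{1,\alpha}(M)\times C^{1,\alpha}(M)$. In the case (T2), the last component is replaced by $u(T)-g\in C^{2,\alpha}(M)$. At a solution, the derivative of $\mathcal N$ in $u$ is
\[
\varphi\mapsto\big(-mL\varphi,\ -mD\varphi|_{t=0},\ -(mD\varphi+\del_s\gamma\,\varphi)|_{t=T}\big),
\]
with last component $\varphi(T)$ in the case (T2). The operator $-mL$ is the divergence form operator of the quadratic form $\int_Q\ba Y\varphi\cdot Y\varphi$, and it is uniformly elliptic since $\delta>0$. Its outer conormal derivative is $-mD\varphi$ at $t=0$ and $mD\varphi$ at $t=T$. So we have a Neumann condition at $t=0$, and a Neumann, Dirichlet or Robin condition at $t=T$ in the cases (T1), (T2), (T3) respectively.

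By the Schauder theory and the Fredholm alternative \cite[Chapter 6]{GT}, the derivative is an isomorphism in the cases (T2) and (T3). In the case (T1), it is an isomorphism from the functions of mean zero onto the hyperplane
\[
\Big\{(f,b_0,b_1):\int_Qf=\int_M(b_1-b_0)\Big\}.
\]
The map $\mathcal N$ takes its values in this hyperplane, because the two marginals have the same mass. In all cases, the implicit function theorem gives $C^{2,\alpha}$ solutions for nearby $\tau$. They are smooth by elliptic regularity. Hence there is a smooth solution $u^\delta$ for $\tau=1$.

\smallskip
\noindent\emph{Step 2: The limit $\delta\to0$.}
By Proposition \ref{prop:all}, a sequence $u^{\delta_j}$ with $\delta_j\to0$ converges in $C^\infty(Q)$ to a function $u$. The contributions of the fields $\delta_jZ_i$, $i>k$, vanish in the limit. Therefore $u$ and
\[
m=\exp\Big(-u_t+\frac12\sum_{i=1}^k(X_iu)^2\Big)>0
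\]
form a smooth solution of the original problem.

\smallskip
\noindent\emph{Step 3: Uniqueness.}
Now let $\delta=0$, and let $(u,m)$ and $(\tilde u,\tilde m)$ be two solutions in the stated class. Both satisfy \eqref{eq:weak} for all $\varphi\in C^1(Q)$. Taking $\varphi=u-\tilde u$ and subtracting, we get
\[
\int_Q\big(\nabla F(Yu)-\nabla F(Y\tilde u)\big)\cdot Y(u-\tilde u)=-\int_M(m-\tilde m)(T)\,(u-\tilde u)(T)\le0
\]
in each of the three cases. By \eqref{eq:hess}, the function $F$ is strictly convex, so $Yu=Y\tilde u$. Thus $m=\tilde m$, and $u-\tilde u$ is constant by \eqref{eq:sob}. In the cases (T2) and (T3), the terminal condition forces this constant to be zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ot}]
We return to general $\eps$ and $V$. The pair $(m,-\X u)$ satisfies \eqref{eq:ce}. For any competitor $(\rho,v)$, we take $\varphi=u$ in \eqref{eq:ce} and use the first equation of \eqref{eq:mfg}. This gives
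\[
J(\rho,v)-J(m,-\X u)=\frac12\int_Q|v+\X u|^2\rho+\eps\int_Q\rho\log\frac\rho m .
\]
Taking $\varphi=t$ shows that $\int_Q\rho=T=\int_Qm$. By Jensen's inequality, the right hand side is non-negative, and it vanishes only if $\rho=m$ and $v=-\X u$ almost everywhere.
\end{proof}

\end{document}
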